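\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}

\begin{document}

\title[Counting odd-degree representations]
{A short proof of the lower bounds for the number of odd-degree
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung, Keller and Yang showed that a finite group with Sylow
$2$-subgroup $P$ has more than $\log_2|P/P'|$, and at least
$|P/P'|^\alpha$, irreducible representations of odd degree, where
$\alpha>0$ is an absolute constant. By the theorem of Malle and
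Sp\"ath, these are statements about the class number of an abelian
$2$-group extended by a group of odd order. We give a short proof of
both class number bounds, and obtain $\alpha=1/20$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the number of irreducible complex
characters of odd degree of a finite group $G$, and how small it can
be in relation to a Sylow $2$-subgroup $P$ of $G$.

Write $\Irr_{2'}(G)$ for the set of these characters and $k(X)$ for
the number of conjugacy classes of a finite group $X$. Malle and
Sp\"ath \cite{MS} proved the McKay equality
$|\Irr_{2'}(G)|=|\Irr_{2'}(\bN_G(P))|$. By the theorems of Clifford
and It\^o, an irreducible character of $\bN_G(P)$ has odd degree
exactly when its kernel contains $P'$. Hence
\begin{equation}\label{mckay}
|\Irr_{2'}(G)|=k(\bN_G(P)/P').
\end{equation}
Starting from this, Hung, Keller and Yang \cite{HKY} obtained the
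following two theorems, the first with an unspecified positive
exponent in place of $1/20$.

\begin{theorem}\label{thmA}
If $P$ is a Sylow $2$-subgroup of a finite group $G$, then
$|\Irr_{2'}(G)|\geq |P/P'|^{1/20}$.
\end{theorem}

\begin{theorem}\label{thmB}
If $P$ is a Sylow $2$-subgroup of a finite group $G$, then
$|\Irr_{2'}(G)|>\log_2|P/P'|$.
\end{theorem}

By the Schur--Zassenhaus theorem, $\bN_G(P)/P'$ is a semidirect
product of $P/P'$ and a group of odd order. So both theorems follow
from \eqref{mckay} and the next one, which is where the work lies.

\begin{theorem}\label{thmC}
Suppose that a group $G$ of odd order acts on an abelian group $A$ of
order $2^n$. Then $k(GA)\geq 2^{n/20}$ and $k(GA)>n$.
\end{theorem}

In \cite{HKY}, the exponential bound is deduced from a theorem of
Keller \cite[Theorem~B]{Keller}, which rests in turn on work of Seager
\cite{Seager} and Pyber \cite{Pyber}. The linear bound is proved there
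by sharpening several regular orbit theorems, applying Seager's
theorem to reduce to $n\leq15$, and examining eight remaining
configurations.

We use none of these theorems. Beyond textbook material, our proof of
Theorem~\ref{thmC} needs only the solvability of groups of odd order
\cite{FT} and Dixon's bound for permutation groups of odd order
\cite{Dixon}. We take $A$ to be elementary abelian and cut it into
primitive blocks. The group acting on a block is either semilinear, or
so small that it has many orbits for that reason alone
(Lemma~\ref{primitive}). This order estimate replaces both Seager's
theorem and the study of regular orbits. In the semilinear case, two
applications of the inequality of arithmetic and geometric means give
the linear bound for all blocks of dimension at least $6$. For smaller
blocks it suffices to look at no more than three of them.

Several of the ideas are borrowed. Section~\ref{sec:exp} follows the
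plan of Keller's proof of \cite[Theorem~B]{Keller}, which builds on
\cite{Pyber}. Lemma~\ref{count}(ii) is a variant of Bertram's bound in
terms of the derived length \cite{Bertram}, and its use of means is
familiar from \cite{HK}. The reduction to irreducible modules, and the
use of Dixon's bound on the set of blocks, are as in \cite{HKY}. The
structure theory in Lemma~\ref{primitive} is Suprunenko's (see
\cite{Sup,MW}). Estimating primitive groups by orders of symplectic
groups is also standard (see for instance \cite{Maroti,Fan}), and the
facts we prove about the cases $u=3$ and $u=9$ of that lemma also
appear in \cite{HKY}.

There is one more reason to avoid Seager's inequality. In the form
printed in \cite[Theorem~2.6(i)]{HKY} it fails for the semilinear
group $\Gamma(2^3)$, where it reads
$1\leq0.157\log_3(3.43/24^{1/3})$. The argument below is independent
of it.

\section{Some preliminary results}

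All groups are finite. We write $r(G,V)$ for the number of orbits of
$G$ on $V$. Note that $k(GV)\geq r(G,V)$, and that $k(GV)$ does not
increase when $G$ is replaced by $G/\bC_G(V)$. We begin with two
counting lemmas.

\begin{lemma}\label{count}
\textup{(i)} If $M\unlhd X$, then
\[
k(X)\geq k(X/M)+\frac{k(M)-1}{|X:M|}\geq\frac{k(M)}{|X:M|}.
\]
\textup{(ii)} If $L$ acts on an abelian group $V$ with $|V|>1$ and
$L/\bC_L(V)$ is metabelian, then
\[
k(LV)^2\geq 8\sqrt{|V|-1}-4\geq |V|^{1/2}.
\]
\end{lemma}

\begin{proof}
(i) At least $k(X/M)-1$ classes of $X$ lie outside $M$, the identity
forms one class, and every other class of $X$ is a union of at most
$|X:M|$ classes of $M$.

(ii) We may assume that $K:=L'$ is abelian. Put $t=|L:K|$. Applying
(i) twice, we get
\begin{align*}
k(KV)&\geq |K|+\frac{|V|-1}{|K|}\geq 2\sqrt{|V|-1},\\
k(LV)&\geq t+\frac{k(KV)-1}{t}\geq 2\sqrt{k(KV)-1}.\qedhere
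\end{align*}
\end{proof}

Let $G$ have odd order and act on an abelian $2$-group $A$. Splitting
the elements of $GA$ into their $2$-parts and $2'$-parts, and using
the Schur--Zassenhaus theorem, gives the standard formula
\begin{equation}\label{formula}
k(GA)=\sum_{a}k(\bC_G(a)),
\end{equation}
where $a$ runs over representatives of the $G$-orbits on $A$; see
\cite[Proposition~3.1b]{Schmid}. Part (i) of the next lemma is a weak
form of a lemma of Hartley and Turull \cite{HT}. For part (ii),
compare \cite[Lemma~4.3]{KellerkGV}.

\begin{lemma}\label{reduce}
Let $G$ have odd order and act on an abelian $2$-group $A$.
\begin{itemize}
\item[(i)] There is an $\FF_2G$-module $V$ with $|V|=|A|$ and
$k(GV)=k(GA)$.
\item[(ii)] If $A=X\oplus Y$ with $X$ and $Y$ invariant under $G$,
then
\[
k(GA)\geq r(G,X)\min_{L\leq G}k(LY).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) A group $C$ has $|C|\,k(C)$ commuting pairs, so \eqref{formula}
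can be written as
\[
k(GA)=\frac1{|G|}\sum_{gh=hg}|\bC_A(\langle g,h\rangle)|.
\]
By coprime action, every subgroup of $G$ has as many fixed points on
$A$ as on $V:=\bigoplus_{i\geq0} 2^iA/2^{i+1}A$.

(ii) Grouping the terms of \eqref{formula} by their $X$-component
gives $k(GA)=\sum_xk(\bC_G(x)Y)$, where $x$ runs over representatives
of the $G$-orbits on $X$.
\end{proof}

\begin{lemma}[Dixon \cite{Dixon}]\label{dixon}
A permutation group of odd order and degree $m$ has order at most
$3^{(m-1)/2}$.
\end{lemma}

Let $\Gamma(2^d)$ denote the metacyclic group of all maps
$x\mapsto cx^\sigma$ on $\FF_{2^d}$, where $c\neq0$ and $\sigma$ is a
field automorphism. We call a group $H\leq\GL(W)$, with $W=\FF_2^d$,
\emph{semilinear} if $H\leq\Gamma(2^d)$ under some linear
identification of $W$ with $\FF_{2^d}$.

\begin{lemma}\label{primitive}
Let $W=\FF_2^d$, and let $H\leq\GL(W)$ be irreducible, primitive and
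of odd order. If $H$ is not semilinear, then $d\geq18$ and
$|H|\leq|W|^{3/4}$. In particular, $r(H,W)\geq|W|^{1/4}$ in that case.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal abelian normal subgroup of $H$, and put
$C=\bC_H(Z)$. By primitivity, $W$ is a homogeneous $Z$-module. So $Z$
spans a subfield $\FF$ of $\End(W)$, say of order $q=2^a$. The group
$Z$ is cyclic, and $H/C$ embeds in $\Aut(\FF)$.

Suppose that $C=Z$. Write $H=Z\langle h\rangle$ and $t=|H:Z|$. Then
$h^t\in\FF$ is fixed by $h$. Norms between finite fields are
surjective, so $(ch)^t=1$ for some $c\in\FF^\times$. By Hilbert's
Theorem~90, the semilinear map $ch$ fixes a vector $w\neq0$. Then
$\FF w$ is $H$-invariant, so $W=\FF w$ and $H$ is semilinear. We may
therefore assume that $C>Z$.

Choose $E\unlhd H$ maximal such that $Z\leq E\leq C$ and $E/Z$ is
abelian. As $H$ is solvable, $E>Z$. Commutation defines an alternating
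form $E/Z\times E/Z\to Z$, and the maximality of $Z$ says that
\begin{equation}\label{aniso}
\text{no nontrivial $H$-invariant subgroup of $E/Z$ is totally
isotropic.}
\end{equation}
In particular, the form is nondegenerate. Let $U\neq1$ be a Sylow
$p$-subgroup of $E/Z$. If $U$ had exponent $p^i>p$, then
$U^{p^{i-1}}$ would violate \eqref{aniso}. Thus $U$ is a symplectic
space over $\FF_p$, of order $u^2$ with $u=p^s$, say, and $p$ divides
$q-1$. Let $e$ be the product of these numbers $u$, so that
$|E:Z|=e^2$. Coset representatives for $Z$ in $E$ are eigenvectors for
the conjugation action of $E$ on $\End_\FF(W)$, with distinct
characters. They are therefore linearly independent, and $|W|\geq q^e$.

We have $\bC_C(E)=Z$. Otherwise $\bC_C(E)/Z$ would contain a
nontrivial abelian normal subgroup $B/Z$ of $H/Z$, and $EB$ would
contradict the choice of $E$. If $x\in C$ centralizes $E/Z$, then
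$y\mapsto[y,x]$ defines a homomorphism $E/Z\to Z$. By nondegeneracy,
an element of $E$ defines the same homomorphism, so
$x\in E\,\bC_C(E)=E$. Hence $C/E$ acts faithfully on $E/Z$. Writing
$X_U\leq\Sp_{2s}(p)$ for the group induced by $C$ on $U$, we obtain
\begin{equation}\label{order}
|H|\leq a(q-1)\prod_U|U||X_U|\leq q^{3/2}\prod_U|U||X_U|.
\end{equation}

We claim that $|U||X_U|\leq q^{3(u-2)/4}$ for each $U$. Since
$|\Sp_{2s}(p)|<p^{2s^2+s}$ and $p<q$, this holds when
$2s^2+3s\leq3(u-2)/4$, that is, unless $u\in\{3,5,7,9,27\}$.

The case $u=3$ does not occur: a subgroup of odd order of $\GL_2(3)$
is a $3$-group and fixes a line, against \eqref{aniso}. If $u=9$, put
$R=\bO_3(X_U)$. Then $R=1$, as otherwise $[U,R]\cap\bC_U(R)$ would
violate \eqref{aniso}. Since $|\Sp_4(3)|=2^7\cdot3^4\cdot5$, the
Fitting subgroup of $X_U$ has order $1$ or $5$, and so $|X_U|\leq5$.
For $u=5,7,27$ we bound $|X_U|$ by the odd part of $|\Sp_{2s}(p)|$.
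The claim now follows from this table, whose second row comes from
$p\mid q-1$.
\[
\begin{array}{l|cccc}
u&5&7&9&27\\ \hline
q\geq&16&8&4&4\\
|X_U|\leq&15&21&5&3^9\cdot455\\
|U||X_U|\leq&375&1029&405&2^{33}\\
q^{3(u-2)/4}\geq&2^9&2^{11}&2^{10}&2^{37}
\end{array}
\]
As $\sum_U(u-2)\leq e-2$, the claim and \eqref{order} give
$|H|\leq q^{3e/4}\leq|W|^{3/4}$. Finally, $d\geq au$ for any $U$. This
is at least $20$ if $u=5$, at least $21$ if $u=7$, and at least $18$
if $u\geq9$.
\end{proof}

We close this section by fixing notation for the proof of
Theorem~\ref{thmC}. By Lemma~\ref{reduce}(i), we may replace $A$ by an
$\FF_2G$-module $V$ of dimension $n$, and we may assume that $n>0$.
Choose a decomposition
\[
V=W_1\oplus\dots\oplus W_m
\]
into nonzero subspaces permuted by $G$, with $m$ as large as possible.
We call the $W_i$ \emph{blocks}. Let $H_i$ be the group induced on
$W_i$ by its stabilizer. By Maschke's theorem and the maximality of
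$m$, each $H_i$ is irreducible and primitive. Let $N$ be the kernel of
the action of $G$ on the set of blocks. Lemmas~\ref{count}(i) and
\ref{dixon} give
\begin{equation}\label{top}
k(GV)\geq \frac{k(NV)}{3^{(m-1)/2}}.
\end{equation}
Since $N$ acts on $V$ through $H_1\times\dots\times H_m$, we also have
\begin{equation}\label{orbits}
k(NV)\geq\prod_{i=1}^m r(H_i,W_i)\geq2^m.
\end{equation}

\section{The exponential bound}\label{sec:exp}

The first half of Theorem~\ref{thmC}, and hence Theorem~\ref{thmA},
now follows quickly.

\begin{theorem}\label{exp}
If $G$ has odd order and $V$ is a finite $\FF_2G$-module, then
$k(GV)\geq|V|^{1/20}$.
\end{theorem}

\begin{proof}
Let $Y$ be the sum of the blocks $W_i$ for which $H_i$ is semilinear,
and let $X$ be the sum of the others. By Lemma~\ref{primitive},
$r(N,X)\geq|X|^{1/4}$. Every subgroup $L$ of $N$ induces a metabelian
group on $Y$, so $k(LY)\geq|Y|^{1/4}$ by Lemma~\ref{count}(ii). Hence
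$k(NV)\geq|V|^{1/4}$ by Lemma~\ref{reduce}(ii).

Since $3^5<2^8$, it follows from \eqref{orbits} that
$3^{(m-1)/2}\leq2^{4m/5}\leq k(NV)^{4/5}$. Therefore \eqref{top}
yields $k(GV)\geq k(NV)^{1/5}\geq|V|^{1/20}$.
\end{proof}

\section{Toward the linear bound}

For blocks of small dimension we need to improve \eqref{orbits} by a
constant factor. Put
\[
c_2=3,\qquad c_3=4,\qquad c_4=c_5=8.
\]

\begin{lemma}\label{small}
Suppose that $m\geq3$ and that every $H_i$ is a subgroup of
$\Gamma(2^d)$, where $d=\dim W_i$ is independent of $i$ and
$2\leq d\leq5$. Then $k(NV)\geq c_d2^m$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of $b$ of the blocks. The group $N$ has at least
$2^{m-b}$ orbits on the sum of the others. By Lemma~\ref{reduce}(ii),
it suffices to find a $b\leq3$ such that $k(LY)\geq c_d2^b$ for every
subgroup $L$ of odd order of $\Gamma(2^d)^b$.

If $d=3$ or $5$, take $b=1$. Both $d$ and $2^d-1$ are prime. Up to
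conjugacy, $L$ is therefore trivial, the multiplicative group, the
Galois group, or all of $\Gamma(2^d)$. By \eqref{formula}, $k(LY)$
equals $2^d$ in the first two cases and $2d+(2^d-2)/d$ in the last
two. It is thus at least $8$ for $d=3$, and at least $16$ for $d=5$.

If $d=2$ or $4$, take $b=3$. The Galois group is a $2$-group, so $L$
is abelian, and Lemma~\ref{count}(i) gives
\[
k(LY)\geq|L|+\frac{|Y|-1}{|L|}.
\]
For $d=4$ this is at least $2\sqrt{4095}>64$. For $d=2$ the order of
$L$ divides $27$, and the bound is at least $24$ unless $|L|=9$. In
that case we use \eqref{formula}. The zero vector contributes $9$. A
nonzero vector in each of the three blocks contributes at least $3$.
The $54$ vectors lying in no block form at least $6$ orbits. Again
$k(LY)\geq24$.
\end{proof}

\section{The linear bound}

It remains to prove the second half of Theorem~\ref{thmC}, which gives
Theorem~\ref{thmB}.

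\begin{theorem}\label{linear}
If $G$ has odd order and $V$ is an $\FF_2G$-module of dimension $n$,
then $k(GV)>n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

\medskip
{\bf Step 1.} We may assume that $V$ is irreducible.

\smallskip
Otherwise $V=X\oplus Y$ for submodules with $0<\dim X\leq\dim Y$. By
Lemma~\ref{reduce}(ii) and induction, $k(GV)\geq2(\dim Y+1)>n$.

Now $G$ is transitive on the blocks. So $m=2j+1$ is odd, the linear
groups $H_i$ are all equivalent, and $n=md$ with $d=\dim W_1$.

\medskip
{\bf Step 2.} We may assume that the $H_i$ are semilinear.

\smallskip
Otherwise Lemma~\ref{primitive} gives $d\geq18$ and
$r:=r(H_1,W_1)\geq2^{d/4}>d$. By \eqref{top} and \eqref{orbits},
\[
k(GV)\geq r\,(r^2/3)^j\geq r\,3^j\geq rm>n.
\]

Now $N/\bC_N(V)$ is metabelian, so Lemma~\ref{count}(ii) gives
\begin{equation}\label{meta}
k(NV)^2\geq8\sqrt{2^n-1}-4.
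\end{equation}

\medskip
{\bf Step 3.} We may assume that $d\leq5$.

\smallskip
Suppose that $d\geq6$. Then $2^{n/2}\geq8$, so the right side of
\eqref{meta} is at least $8\cdot2^{n/2}-8\geq7\cdot2^{n/2}$. Also
$m\leq n/6$. Using \eqref{top} and the inequality
$\mathrm{e}^x\geq\mathrm{e}x$, we get
\[
k(GV)\geq\frac{\sqrt7\cdot2^{n/4}}{3^{n/12-1/2}}
=\sqrt{21}\left(\frac83\right)^{n/12}
\geq\frac{\sqrt{21}\,\mathrm{e}\,\ln(8/3)}{12}\,n>n,
\]
because the last numerator is $12.21\ldots$

\medskip
{\bf Step 4.} Conclusion.

\smallskip
If $m=1$, then $G=N$ and $n\leq5$, and the right side of \eqref{meta}
exceeds $n^2$. So let $j\geq1$. Then $d\geq2$, since for $d=1$ the sum
of the nonzero vectors of the blocks would span a proper submodule.
The group $G/N$ is nontrivial, solvable and of odd order, so
$k(G/N)\geq3$. By Lemmas~\ref{count}(i), \ref{dixon} and \ref{small},
\[
k(GV)\geq3+\frac{2c_d4^j-1}{3^j}\geq3+2c_d\,\frac{4^j-1}{3^j}
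>3+\frac32\,c_d\,j.
\]
The last step uses $(4^j-1)/3^j>3j/4$. This holds for $j=1,2,3$, and
from then on the left side grows by a factor of more than $4/3$ at
each step, and the right side by at most $4/3$.

For $d=2,3,4,5$, the bound just obtained is $3+9j/2$, $3+6j$, $3+12j$,
$3+12j$, respectively. In each case it is at least $d(2j+1)=n$, and so
$k(GV)>n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
Theorem~\ref{thmC} follows from Lemma~\ref{reduce}(i) and
Theorems~\ref{exp} and \ref{linear}. Applying it to $\bN_G(P)/P'$ and
using \eqref{mckay} gives Theorems~\ref{thmA} and \ref{thmB}.
\end{proof}

\end{document}
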